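\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Exceptional Collections on Quotients of Products of Flag Varieties]
{Full Exceptional Collections on Quotients of\\ Products of Flag Varieties}
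\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act on a flag variety $X$. We prove that a
Deligne--Mumford GIT quotient of $X\times G/B$ has a full exceptional collection
whenever the polarization on $G/B$ dominates the polarization on $X$, in the sense
of an explicit inequality. This gives full exceptional collections on moduli
stacks of weighted configurations of flags, for groups of every type, provided
that one complete flag is heavier than the others.
\end{abstract}

\maketitle

\section{Introduction}

We construct full exceptional collections on a class of GIT quotients by arbitrary
connected reductive groups over $\CC$. The motivating problem is whether the
moduli stack
\[
\big[(G/P_0\times G/P_1\times\cdots\times G/P_n)^{\sst}\big/G\big]
\]
of weighted configurations of flags has a full exceptional collection whenever it
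is Deligne--Mumford. We do not solve this problem for all weights. We solve it, for
every $G$ and every $n$, on an explicit cone of weights. For $G=PGL_2$ every choice
of weights lies in this cone after reordering the factors.

It is no harder to treat a more general situation. We consider quotients
$[Y^{\sst}(L)/G]$, where $Y=X\times G/B$ and $X=G'/P'$ is a flag variety of a
second group, such that:
\begin{enumerate}
\item every $L$-semistable point of $Y$ is stable; and
\item the weights $\mu$ and $\lambda$ of $L$ on the two factors satisfy
$|\langle\mu,\beta^\vee\rangle|\le|\langle\lambda,\alpha^\vee\rangle|$
for every root $\beta$ of $G'$ and every root $\alpha$ of $G$.
\end{enumerate}
Our main result, Theorem~\ref{thm:main}, says that every such stack has a full
exceptional collection. Configurations of flags are treated in
Corollary~\ref{cor:config}.

Full exceptional collections were found on projective spaces by
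Beilinson~\cite{Beilinson}, on type~$A$ flag varieties and quadrics by
Kapranov~\cite{Kapranov}, and on all flag varieties by Samokhin--van der
Kallen~\cite{SvdK}. Kawamata treated toric orbifolds using the minimal model
program~\cite{Kawamata}. Ballard--Favero--Katzarkov recast his argument as a
variation of GIT, and applied the same method to weighted points on
$\PP^1$~\cite{BFK}. This is the work closest to ours. Collections invariant under
permutation of the points were constructed by Castravet--Tevelev~\cite{CT}, and
Halpern-Leistner--Kemboi treated a class of linear quotients by groups of rank
two~\cite{HLK}. We are not aware of an earlier result for configurations of flags
in a general semisimple group.

In \S\S\ref{sec:flags}--\ref{sec:walls} we analyze the two operations that occur
when the polarization moves in the direction of the canonical class: contracting a
fibration of $X$, and crossing a wall. For the second we use the window theorem of
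Halpern-Leistner~\cite{HL} and Ballard--Favero--Katzarkov~\cite{BFK}, together
with the observation of Dolgachev--Hu~\cite{DH} that a factor $G/B$ forces the
generic wall to have stabilizers of rank one. In \S\ref{sec:main} we prove the
theorem by induction. What makes the induction work is that condition~(2) is
preserved by the motion, passes to the centers of all the walls, and prevents the
factor $G/B$ from being contracted.

\section{Flag Varieties and Their Polarizations}
\label{sec:flags}

We write $D^b_G(U)$ for the bounded derived category of coherent sheaves on
$[U/G]$. The zero category has the empty full exceptional collection. Line bundles
used as polarizations have rational coefficients and are written additively.

\subsection{Width and Depth}

A \emph{flag variety} is a variety $X=G'/P'$, where $G'$ is semisimple and simply
connected and $P'$ is parabolic. It may be a point. We identify a line bundle on
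$X$ with its weight $\mu$, in such a way that nef line bundles have dominant
weights. An action of a connected reductive group $G$ on $X$ will always be given
by a homomorphism from $G$ to the adjoint group of $G'$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and put
$Y=X\times G/B$. A \emph{polarization} is an ample $G$-linearized $\QQ$-line
bundle $L$ on $Y$. We denote the classes of $L$ on $X$ and on $G/B$ by $\mu$ and
$\lambda$.

\begin{definition}
Set
\[
\width(\mu)=\max_\beta|\langle\mu,\beta^\vee\rangle|,
\qquad
\depth(\lambda)=\min_\alpha|\langle\lambda,\alpha^\vee\rangle|,
\]
where $\beta$ runs over the roots of $G'$ and $\alpha$ over the roots of $G$. An
empty maximum is $0$ and an empty minimum is $\infty$. The polarization $L$ is
\emph{heavy} if $\width(\mu)\le\depth(\lambda)$.
\end{definition}

This condition does not depend on the linearization.

\begin{example}\label{ex:one}
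Let $G=PGL_2$ and $X=(\PP^1)^4$, so that $Y=(\PP^1)^5$. A polarization is a tuple
$(\mu_1,\dots,\mu_4,\lambda)$ of positive numbers, and it is heavy if
$\lambda\ge\mu_i$ for all $i$. For $(1,1,1,1,\lambda)$ with $1\le\lambda<2$, the
quotient is the del Pezzo surface of degree five.
\end{example}

\begin{lemma}\label{lem:flow}
Suppose that $X$ is not a point and that $\width(\mu)<\depth(\lambda)$. Put
$L_t=L+tK_Y$, with classes $\mu_t$ and $\lambda_t$, and let $t_0$ be the largest
$t$ for which $\mu_t$ is nef. Then for $0\le t\le t_0$ the class $\lambda_t$ is
ample and $\width(\mu_t)<\depth(\lambda_t)$.
\end{lemma}

\begin{proof}
The weight $\kappa$ of $-K_X$ pairs to zero with the simple coroots of the Levi
subgroup of $P'$, and to at least $2$ with the other simple coroots. Thus
$\langle\kappa,\beta^\vee\rangle\ge2$ for every positive root $\beta$ outside the
Levi subgroup. Since $\mu_t=\mu-t\kappa$ is dominant and vanishes on the coroots
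of the Levi subgroup, we have
\begin{equation}\label{eq:width}
0\le\width(\mu_t)\le\width(\mu)-2t.
\end{equation}
On the other hand $\lambda_t=\lambda-2t\rho$, where $\rho$ pairs to $1$ with each
simple coroot of $G$. By \eqref{eq:width} we have $2t<\depth(\lambda)$, so
$\lambda_t$ is regular and dominant. The depth of a dominant weight is attained on
a simple coroot, so $\depth(\lambda_t)=\depth(\lambda)-2t$. The result follows.
\end{proof}

Let $\xi\colon\Gm\to T$ be a non-trivial cocharacter, with centralizer $G_\xi$.
Choose a character of $G_\xi$ that is non-trivial on $\xi$, and let $H_\xi$ be the
identity component of its kernel. Then $H_\xi$ is connected and reductive, its
rank is one less than that of $G$, and multiplication gives a central isogeny
\begin{equation}\label{eq:isogeny}
\Gm\times H_\xi\longrightarrow G_\xi .
\end{equation}

\begin{lemma}\label{lem:fixed}
Each connected component $F$ of $Y^\xi$ is the product of a flag variety $X_F$,
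with $\dim X_F\le\dim X$, and the complete flag variety of $H_\xi$. If $L$ is heavy
then $L|_F$ is a heavy polarization for the action of $H_\xi$.
\end{lemma}

\begin{proof}
A component $X_F$ of $X^\xi$ is a flag variety of the centralizer of $\xi$ in
$G'$, and $H_\xi$ acts on it through the adjoint group of that centralizer. Choose
the maximal torus of $G'$ inside the centralizer. The weight of $L$ on $X_F$ is
the restriction of a Weyl translate of $\mu$, and the coroots of the centralizer
form a subset of the coroots of $G'$. So the width does not increase.

Similarly, a component of $(G/B)^\xi$ is the complete flag variety of $G_\xi$,
which is also that of $H_\xi$. The weight of $L$ on it is the restriction of a
Weyl translate of $\lambda$, so the depth does not decrease.
\end{proof}

\subsection{Isogenies and Fibrations}

\begin{lemma}\label{lem:isogeny}
Let $\widetilde G\to G$ be a central isogeny and let $U$ be a $G$-variety. Then
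$D^b_G(U)$ is an orthogonal direct summand of $D^b_{\widetilde G}(U)$. An
orthogonal direct summand of a category with a full exceptional collection has a
full exceptional collection.
\end{lemma}

\begin{proof}
The kernel is finite and central, and acts trivially on $U$. So
$D^b_{\widetilde G}(U)$ is the orthogonal sum of subcategories indexed by the
characters of the kernel, and the trivial character gives $D^b_G(U)$. For the
second statement, an exceptional object is indecomposable and so lies in a single
summand. The members of a full collection that lie in a given summand generate it.
\end{proof}

We will use the theorem of Samokhin--van der Kallen~\cite{SvdK} in the following
form: \emph{every flag variety of a simply connected semisimple group has a full
exceptional collection whose members are equivariant for that group}.

\begin{lemma}\label{lem:fibration}
Suppose that $G$ acts on $X$ through a homomorphism $G\to G'$. Let $P''\supset P'$
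be a parabolic subgroup, put $Y'=G'/P''\times G/B$, and let $p\colon Y\to Y'$ be
the projection. For each $G$-invariant open subset $U'\subset Y'$, the category
$D^b_G(p^{-1}U')$ has a semiorthogonal decomposition into finitely many copies of
$D^b_G(U')$.
\end{lemma}

\begin{proof}
Let $M$ be the Levi quotient of $P''$. Its derived group $M'$ is simply connected,
and $P''/P'$ is a flag variety of $M'$. Choose an $M'$-equivariant full
exceptional collection $E_1,\dots,E_k$ on $P''/P'$. The connected center $C$ of
$M$ acts trivially on $P''/P'$, and the finite group $C\cap M'$ acts on each $E_i$
by a character. Extending these characters to $C$ makes the $E_i$ equivariant for
$M$, and hence for $P''$. They therefore induce $G'$-equivariant objects on $X$.
Pulling back gives objects $\cE_i\in D^b_G(p^{-1}U')$ which restrict to a full
exceptional collection on every fiber of $p$.

By base change, $Rp_*R\mathcal{H}om(\cE_i,\cE_j)$ is $\cO$ for $i=j$ and is zero
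for $i>j$. By the projection formula, the functors $p^*(-)\otimes\cE_i$ are fully
faithful and their images are semiorthogonal. They have right adjoints
$Rp_*R\mathcal{H}om(\cE_i,-)$. If an object is killed by all of these adjoints
then, by base change again, its derived restriction to every fiber is zero. Such
an object is zero.
\end{proof}

\section{Crossing a Wall of Rank One}
\label{sec:walls}

\subsection{The Window Theorem}

Let $Y_0$ be a smooth quasi-projective $G$-variety. A Kempf--Ness stratum
$S\subset Y_0$ comes with a cocharacter $\xi$ and a center $Z\subset Y_0^\xi$, and
has the form
\[
S=G\cdot\Big\{y\in Y_0:\lim_{s\to0}\xi(s)y\in Z\Big\}.
\]
See \cite[\S2]{HL} for the full definition. Along $Z$, the normal bundle of $S$ is
the quotient of the negative weight part of $TY_0$ by the negative weight part of
$\mathfrak g$. Let $\eta$ be the weight of $\xi$ on $\det N^\vee_{S/Y_0}|_Z$. We
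write $D^b_{G_\xi}(Z)_w$ for the subcategory of objects on which $\xi$ acts with
weight $w$.

\begin{theorem}[{\cite[Theorem 2.10 and \S4.1]{HL}; see also \cite{BFK}}]
\label{thm:window}
Suppose that $Y_\pm\subset Y_0$ are open subsets, and that each complement
$Y_0\setminus Y_\pm$ is a disjoint union of finitely many closed Kempf--Ness
strata $S_j^\pm$. Suppose that $S_j^+$ and $S_j^-$ have the same center $Z_j$,
that their cocharacters are $\xi_j$ and $\xi_j^{-1}$, and that
$\eta_j^+\ge\eta_j^-$. Then $D^b_G(Y_+)$ has a semiorthogonal decomposition
consisting of $D^b_G(Y_-)$ and, for each $j$, the categories
$D^b_{G_{\xi_j}}(Z_j)_w$ for $\eta_j^+-\eta_j^-$ consecutive values of $w$.
\end{theorem}

\subsection{Walls in the Canonical Direction}

We return to $Y=X\times G/B$, and recall some standard facts. Let $L$ be a
polarization, put $Y_0=Y^{\sst}(L)$, and let $F$ be a component of $Y^\xi$.
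\begin{itemize}
\item[(G1)] A torus that fixes a point of $Y_0$ acts trivially on the fiber of $L$
there. A closed orbit in $Y_0$ has reductive stabilizer. Consequently, if no
non-trivial torus fixes a semistable point then every semistable point is stable.
\item[(G2)] The set $F\cap Y_0$ is the semistable locus of $L|_F$ for $G_\xi$. A
point of this set has closed $G$-orbit in $Y_0$ if and only if it has closed
$G_\xi$-orbit in $F\cap Y_0$ (Luna~\cite{Luna}).
\item[(G3)] Let $A$ be a linearized line bundle and let $\epsilon>0$ be small.
Then $Y^{\sst}(L+\epsilon A)$ is the semistable locus of $A$ on $Y_0$ relative to
the affine morphism $Y_0\to Y_0/\!\!/G$. If every $L$-semistable point is stable,
then all polarizations near $L$ have the same semistable and stable
points~\cite{DH,Thaddeus}.
\end{itemize}

\begin{proposition}\label{prop:wall}
Let $L$ be a polarization. Suppose that every non-trivial torus in $G$ that fixes
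a point of $Y_0=Y^{\sst}(L)$ has dimension one, and acts non-trivially on the
fiber of $K_Y$ at that point. Put $Y_\pm=Y^{\sst}(L\mp\epsilon K_Y)$ for small
$\epsilon>0$. Then $D^b_G(Y_+)$ has a finite semiorthogonal decomposition in which
one component is $D^b_G(Y_-)$, and every other component is an orthogonal direct
summand of a category
\[
D^b_{H_\xi}\big(F^{\sst}(L|_F)\big).
\]
Here $\xi$ is a non-trivial cocharacter, $F$ is a component of $Y^\xi$, and every
semistable point of $F$ is stable for $H_\xi$.
\end{proposition}

\begin{proof}
Let $\xi$ be a non-trivial cocharacter and let $F$ be a component of $Y^\xi$ such
that $Z=F\cap Y_0$ is non-empty. By (G1), $\xi$ acts trivially on $L|_F$. By (G2)
and \eqref{eq:isogeny}, $Z$ is the semistable locus of $L|_F$ for $H_\xi$. A
non-trivial torus in $H_\xi$ cannot fix a point of $Z$, because together with
$\xi$ it would generate a torus of dimension at least two. So every point of $Z$
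is stable for $H_\xi$, and by (G2) every $z\in Z$ has closed $G$-orbit in $Y_0$.
The stabilizer $G_z$ is therefore reductive. It also lies in a Borel subgroup,
since it fixes a point of $G/B$. Its identity component is thus a torus, and must
be the image of $\xi$.

Now stratify $Y_0\setminus Y_\pm$ using (G3). A cocharacter destabilizes a point
with respect to $\mp K_Y$ if the limit exists in $Y_0$ and the weight on the fiber
of $\mp K_Y$ at the limit is negative. For $z\in Z$ any such limit lies in the
closed orbit $Gz$, so the cocharacter is conjugate to a rational multiple of
$\xi$. By hypothesis $\xi$ has non-zero weight on $K_Y|_Z$. After inverting $\xi$
if necessary, we may assume that it has negative weight on $\det TY|_Z$. Then, at
every point of $Z$, the cocharacter $\xi$ is an optimal destabilizing cocharacter
for $-K_Y$, and $\xi^{-1}$ is one for $K_Y$. It follows that the centers of the
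strata on both sides are precisely the sets $Z$, up to conjugation, and that the
cocharacters on the two sides are inverse to each other.

The image of $Z$ in $Y_0/\!\!/G$ is closed, because $Z/\!\!/G_\xi$ is projective.
The centers of distinct strata on one side have disjoint images, because they
consist of points with closed orbits. Each stratum lies over the image of its
center, and the union of the strata on one side is closed. Hence each stratum is
closed in $Y_0$.

The weights of $\xi$ on $\mathfrak g$ sum to zero, so
\[
\eta^+-\eta^-=-\operatorname{weight}_\xi\big(\det TY|_Z\big)>0.
\]
Thus Theorem~\ref{thm:window} applies. Finally, \eqref{eq:isogeny} and
Lemma~\ref{lem:isogeny} exhibit $D^b_{G_\xi}(Z)_w$ as an orthogonal direct summand
of $D^b_{\Gm\times H_\xi}(Z)_w$. The latter is equivalent to $D^b_{H_\xi}(Z)$,
since $\Gm$ acts trivially on $Z$.
\end{proof}

\begin{example}
We continue Example~\ref{ex:one}, starting from $(1,1,1,1,\lambda)$ with
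$1<\lambda<2$. Along the path $L+tK_Y$ the ratio $r=(\lambda-2t)/(1-2t)$ increases
to infinity. At $r=2$ there are four strata, each with a point as center and with
$\eta^+-\eta^-=1$. Here the del Pezzo surface is blown down to $\PP^2$. At $r=4$
there is one stratum, with $\eta^+-\eta^-=3$, and the quotient becomes empty.
Altogether we obtain seven exceptional objects.
\end{example}

\section{Heavy Quotients Have Full Exceptional Collections}
\label{sec:main}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let a connected reductive group $G$ act on a flag variety $X$, and let $L$ be a
heavy polarization on $Y=X\times G/B$ for which every semistable point is stable.
Then the smooth proper Deligne--Mumford stack $[Y^{\sst}(L)/G]$ has a full
exceptional collection.
\end{theorem}

\begin{proof}
We use induction on $\operatorname{rank}G+\dim X$. If $X$ is a point then every
point of $Y$ is fixed by a maximal torus, so either the stack is empty or $G$ is
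trivial and the stack is a point. Assume that $\dim X>0$. By
Lemma~\ref{lem:isogeny} we may replace $G$ by a connected finite cover, and so
assume that it acts on $X$ through $G'$.

\emph{Step 1: choosing a path.} Let $t_0$ be the largest $t$ for which $\mu+tK_X$
is nef. Only finitely many non-trivial subtori $R\subset T$ occur as the identity
component of the stabilizer in $T$ of a point of $Y$. For each such $R$ and each
component $F$ of $Y^R$, let $a_{R,F}$ and $c_{R,F}$ be the rational characters by
which $R$ acts on $L|_F$ and $K_Y|_F$.

Adding to $L$ the equivariant line bundle on $G/B$ defined by a rational character
$\nu$ of $T$ changes $a_{R,F}$, up to sign, by the restriction to $R$ of a Weyl
translate of $\nu$. This is a surjective linear function of $\nu$. Neither $t_0$
nor $c_{R,F}$ changes. By (G3), a small $\nu$ does not change the semistable
locus. Taking $\nu$ small, regular, dominant and outside finitely many proper
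affine subspaces, we may assume that $\width(\mu)<\depth(\lambda)$ and that, for
all $(R,F)$,
\begin{equation}\label{eq:generic}
a_{R,F}\ne0,\qquad
a_{R,F}+t_0c_{R,F}\ne0,\qquad
a_{R,F}\notin\QQ\,c_{R,F}\ \text{ if }\dim R\ge2.
\end{equation}
Put $L_t=L+tK_Y$. By Lemma~\ref{lem:flow}, $L_t$ is a heavy polarization for every
rational $t\in[0,t_0)$.

\emph{Step 2: crossing the walls.} Suppose that an $L_t$-semistable point $y$ is
fixed by a non-trivial torus. After conjugating, the torus lies in $T$. Let $R$ be
the identity component of the stabilizer of $y$ in $T$, and let $F$ be the
component of $Y^R$ containing $y$. By (G1),
\begin{equation}\label{eq:wall}
a_{R,F}+tc_{R,F}=0.
\end{equation}
Now \eqref{eq:generic} shows that $\dim R=1$ and $c_{R,F}\ne0$. So
\eqref{eq:wall} holds for only finitely many values of $t$, all rational, and at
each of them $L_t$ satisfies the hypothesis of Proposition~\ref{prop:wall}.
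Between consecutive values the semistable locus is constant, by (G1) and (G3).

The extra components in Proposition~\ref{prop:wall} are orthogonal direct summands
of categories $D^b_{H_\xi}(F^{\sst}(L_t|_F))$. The polarization $L_t|_F$ is heavy
by Lemma~\ref{lem:fixed}, its semistable points are stable, and
\[
\operatorname{rank}H_\xi+\dim X_F<\operatorname{rank}G+\dim X.
\]
By induction and Lemma~\ref{lem:isogeny}, all the extra components have full
exceptional collections. It remains to treat $D^b_G(Y^{\sst}(L_t))$ for $t$
slightly smaller than $t_0$.

\emph{Step 3: the end of the path.} The class $\mu_{t_0}$ is nef but not ample. It
is therefore the pull-back of an ample class, with the same weight, on a flag
variety $X'=G'/P''$ of smaller dimension. By Lemma~\ref{lem:flow} we have
$L_{t_0}=p^*L'$ for a heavy polarization $L'$ on $Y'=X'\times G/B$.

We claim that every $L'$-semistable point is stable. If not, then by (G1) there is
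a semistable point $y'$ whose stabilizer in $T$ has non-trivial identity component
$R$. The torus $R$ fixes a point $y$ of the projective variety $p^{-1}(y')$, and
it is then also the identity component of the stabilizer of $y$ in $T$. It acts
trivially on the fiber of $L_{t_0}$ at $y$. This contradicts the second condition
in \eqref{eq:generic}, and proves the claim.

For $t$ slightly smaller than $t_0$, the polarization $L_t$ is a positive multiple
of $p^*L'$ plus a small multiple of the ample class $L$. For such a polarization,
points over stable points of $Y'$ are stable, and points over unstable points are
unstable~\cite{Reichstein}. Thus $Y^{\sst}(L_t)=p^{-1}\big((Y')^{\sst}(L')\big)$.
By Lemma~\ref{lem:fibration}, $D^b_G(Y^{\sst}(L_t))$ has a semiorthogonal
decomposition into copies of $D^b_G\big((Y')^{\sst}(L')\big)$. Each of these has a
full exceptional collection by induction.
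\end{proof}

\subsection{Configurations of Flags}

\begin{corollary}\label{cor:config}
Let $G$ be a connected simple group, with highest coroot $\gamma$. Let $\lambda_0$
be a regular dominant rational weight, and let $\lambda_1,\dots,\lambda_n$ be
dominant rational weights which are ample on $G/P_1,\dots,G/P_n$. Suppose that
\[
\langle\lambda_i,\gamma\rangle\le\langle\lambda_0,\alpha^\vee\rangle
\qquad\text{for all $i\ge1$ and all simple roots $\alpha$,}
\]
and that every semistable configuration is stable. Then
\[
\big[(G/B\times G/P_1\times\cdots\times G/P_n)^{\sst}\big/G\big]
\]
has a full exceptional collection.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $X=G/P_1\times\cdots\times G/P_n$. The width of
$(\lambda_1,\dots,\lambda_n)$ is $\max_{i\ge1}\langle\lambda_i,\gamma\rangle$.
\end{proof}

\begin{example}
The corollary applies to non-empty quotients of arbitrarily large dimension, for
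every $G$. Let $h$ be the Coxeter number. Take $P_i=B$ and $\lambda_i=\rho$ for
$i\ge1$, so that $\langle\lambda_i,\gamma\rangle=h-1$, and take $\lambda_0$
general and close to $h\rho$. The inequality in the corollary holds. Every
semistable point is stable, by the argument used for \eqref{eq:generic}.

By Kleiman transversality, for a general configuration and any parabolic subgroup
$Q$, at most $\dim G/Q$ of the flags fail to be in general position with respect
to $Q$. Take $Q$ to be the parabolic subgroup of a cocharacter $\xi$. Each flag in
general position contributes at least $c\|\xi\|$ to the Hilbert--Mumford weight,
and each remaining flag contributes at least $-C\|\xi\|$. Here $c,C>0$ depend only
on $G$. So a general configuration is stable once $n$ is large.
\end{example}

\begin{example}
Let $V$ be any representation of $G$, and take $X=\PP(V)$ with $\mu=\cO(1)$. The
width is at most $1$, however large $V$ is. So the theorem applies to
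$[(\PP(V)\times G/B)^{\sst}/G]$ for every general dominant $\lambda$ of depth at
least $1$. For $G=SL_r$ and $V=\Sym^d(\CC^r)^\vee$, these are moduli stacks of
hypersurfaces of degree $d$ together with a complete flag in the ambient
projective space.
\end{example}

\begin{remark}
If $L$ is not heavy then $\lambda_t$ can reach a wall of the Weyl chamber before
$X$ has been contracted to a point. The factor $G/B$ must then be replaced by a
partial flag variety, and later walls can have stabilizers with non-abelian
identity component. Proposition~\ref{prop:wall} does not apply to such walls, and
we leave this case open.
\end{remark}

\end{document}
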